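# A short proof of Lipschitz stability for a 2×2 reaction–diffusion system with one observed component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristofol, Gaitan and Ramoul proved that a coupling coefficient of a 2×2 reaction–diffusion system is determined, with Lipschitz stability, by one snapshot and a local observation of one component. We give a short, self-contained proof that needs no Carleman estimate for the system. We fix the weight first, and then remove the unobserved component by one Cauchy–Schwarz inequality, using the fact that the heat operator is normal. We also prove the accompanying logarithmic estimate for the initial data.

## 1. Statements and previous work

Let $\Omega\subset\mathbb R^n$ be a bounded connected open set with $C^1$ boundary. Let $\omega\subset\Omega$ be open and nonempty, and let $0\le t_0<T'<T$. All functions are real. Write $P=\partial_t-\Delta$, and let $\|\cdot\|_G$ denote the norm of $L^2(G)$. Consider weak solutions, in $C([0,T];L^2)\cap L^2(0,T;H^1)$, of
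$$
\begin{cases}
Pu=a(x)u+b(x)v,\qquad Pv=c(x)u+d(x)v&\text{in }\Omega\times(0,T),\\
(u,v)=(g,h)&\text{on }\partial\Omega\times(0,T),\\
(u,v)=(u_0,v_0)&\text{at }t=0.
\end{cases}
$$
Let $(\tilde u,\tilde v)$ solve the same problem with $\tilde b,\tilde u_0,\tilde v_0$ in place of $b,u_0,v_0$. For positive constants $R,c_0,r$, assume:

- **(H1)** $|a|,|b|,|\tilde b|,|c|,|d|\le R$.
- **(H2)** $\tilde b\ge0$, $c\ge c_0$, $\tilde u_0\ge0$, $g\ge0$, $\tilde v_0\ge r$ and $h\ge r$.
- **(H3)** $\int_{t_0}^T|\partial_t\tilde v(x,t)|^2\,dt\le R^2$ for almost every $x\in\Omega$.

All three are assumed in [5], where (H3) is imposed just after Assumption 3.1. Put $U=u-\tilde u$, $V=v-\tilde v$, and
$$
D=\|\partial_tV\|_{\omega\times(t_0,T)}+\|\Delta U(T')\|_\Omega+\|U(T')\|_\Omega+\|V(T')\|_\Omega .
$$

**Theorem 1.** *Under (H1)–(H3),*
$$
\|b-\tilde b\|_\Omega\le CD,\qquad C=C(\Omega,\omega,t_0,T',T,c_0,r,R).
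$$

This is the main theorem of Cristofol, Gaitan and Ramoul [5, Theorem 3.4]. We do not need their further assumptions $n\le3$, $T'=(t_0+T)/2$, $c+dr\ge0$ and $\tilde u_0,\tilde v_0\in H^2$.

**Theorem 2.** *Assume in addition that $W_0=(u_0-\tilde u_0,\,v_0-\tilde v_0)$ satisfies $\|W_0\|_{H^1}\le M$, and that $|\tilde v|\le M$ on $\Omega\times(0,t_0)$. Let*
$$
E=\|\partial_tV\|^2_{\omega\times(t_0,T)}+\|U(T')\|_{H^2}^2+\|V(T')\|_{H^2}^2 .
$$
*If $0<E<1$, then $\|W_0\|_\Omega^2\le C/|\log E|$, where $C$ now depends also on $M$.*

This is [5, Theorem 4.3] with the a priori bound made explicit. Such a bound is used in the proof in [5] but omitted from the statement, and it cannot be dropped (Remark 1). A finite $M$ exists for the $H^4$ initial data of [5] when $n\le3$ and $g,h$ are bounded. The proof in [5] identifies $t_0$ with the initial time, and in that case our condition on $\tilde v$ is empty.

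### Previous proofs

The proof in [5] follows the method of Bukhgeim and Klibanov [4], in the form given by Imanuvilov and Yamamoto [9]. It has three stages:

1. Quote the two-parameter scalar Carleman estimate of Fursikov and Imanuvilov [7], including weighted bounds for the time derivative and the Laplacian.
2. Derive a two-parameter Carleman estimate for the system with one observation, through a series of weighted estimates and absorptions. This is the main part of [5].
3. Estimate the solution at time $T'$ and absorb the source.

The extensions in [1, 6] also pass through a system Carleman estimate with one observation. So does [3], which treats first-order coupling and uses a stronger observation norm. Huang, Imanuvilov and Yamamoto [8] simplified the Bukhgeim–Klibanov argument for scalar equations, obtaining a Hölder estimate in the parabolic case. For a related nonlinear system, Luo, Yamamoto and Cheng [10] prove Lipschitz stability from both components and uniqueness from one. I know of no proof of Theorem 1 simpler than the one in [5].

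### What is new

The contribution is the proof. It rests on three observations.

- **The weight can be fixed before the unobserved component is removed.** The remaining constants may then depend on the weight in any way. No powers of large parameters need to be matched, and no system Carleman estimate is needed.
- **The heat operator is normal.** Pairing the second equation with the unobserved component produces the adjoint $P^*$. The identity $\|P^*q\|=\|Pq\|$ turns it back into $P$, which the first equation controls. Weighted bounds for the time derivative and the Laplacian are therefore unnecessary.
- **A weak scalar estimate then suffices**, and it can be proved directly in about a page.

The argument for the system is Section 3. Section 4 proves the scalar estimate, so no Carleman, observability or unique continuation theorem is quoted. It also covers $C^1$ boundaries, as stated in [5], whereas the weight used there presupposes a $C^2$ boundary.

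The pairing itself is classical [5, 11]. The form of the weight and the splitting in Section 4 come from [7]. The bound at time $T'$ adapts a device of Baudouin and Puel [2], also used in [5].

## 2. Preliminaries

Fix $\delta\in(0,1]$ such that $J=(T'-\delta,T'+\delta)$ has closure in $(t_0,T)$. Let $Q=\Omega\times J$. Norms and inner products without subscripts are those of $L^2(Q)$. Set
$$
\mathcal H=\{q\in L^2(J;H^1_0(\Omega)):\ \partial_tq,\ \Delta q\in L^2(Q)\}.
$$

**Normality.** For $q\in\mathcal H$ we have $\frac d{dt}\|\nabla q\|_\Omega^2=-2\int_\Omega\Delta q\,\partial_tq$. Let $P^*=-\partial_t-\Delta$. If $q$ vanishes at both ends of $J$, it follows that
$$
\langle\Delta q,\partial_tq\rangle=0,\qquad\text{and hence}\qquad \|P^*q\|=\|Pq\|. \tag{1}
$$

**Positivity.** We have
$$
\tilde v(\cdot,T')\ge r_1:=re^{-RT}. \tag{2}
$$
Indeed, $p=\tilde u$ and $q=\tilde v-re^{-Rt}$ have nonnegative initial and boundary values, and satisfy $Pp\ge ap+\tilde bq$ and $Pq\ge cp+dq$. Test with the negative parts $p^-,q^-$ and use $\tilde b,c\ge0$. The function $e=\|p^-\|_\Omega^2+\|q^-\|_\Omega^2$ then satisfies $e'\le4Re$ and $e(0)=0$, so $e=0$.

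**The equations.** Put $\gamma=b-\tilde b$, $y=\partial_tU$ and $z=\partial_tV$. From $PU=aU+bV+\gamma\tilde v$ and $PV=cU+dV$ we get
$$
Py=ay+bz+\gamma\,\partial_t\tilde v,\qquad Pz=cy+dz, \tag{3}
$$
$$
\gamma\,\tilde v(T')=y(T')-(\Delta U+aU+bV)(T'). \tag{4}
$$
Here $y,z\in\mathcal H$. This follows from the standard $L^2$ smoothing estimate for the Dirichlet heat equation, applied to $U,V$ and their difference quotients in time, because $\gamma\tilde v\in H^1(t_0,T;L^2)$. In particular, (4) holds in $L^2(\Omega)$.

**Lemma (scalar estimate).** *For every $\varepsilon>0$ there are $\rho,\chi\in C^\infty(\overline Q)$ and a constant $K$, depending only on $\varepsilon,\Omega,\omega,J$, with the following properties.*

*(i) $0<\rho(x,t)\le\rho(x,T')\le1$ on $\overline\Omega\times J$.*

*(ii) $\chi\ge0$ and $\chi+|\nabla\chi|+|P\chi|\le K\rho$. Also, $\chi$ vanishes at the ends of $J$ and for $x$ outside a compact subset of $\omega$.*

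*(iii) Every $q\in\mathcal H$ satisfies*
$$
N(q)^2:=\|\rho q\|^2+\|\rho\nabla q\|^2+\|(\rho q)(T')\|_\Omega^2\le\varepsilon\|\rho Pq\|^2+\int_Q\chi q^2 .
$$

## 3. Proof of Theorem 1

Take $\rho,\chi$ from the Lemma, and put $N^2=N(y)^2+N(z)^2$.

**Step 1: fix the weight.** By (4) and $\rho\le1$,
$$
\|(\rho\gamma\tilde v)(T')\|_\Omega\le N+(1+R)D. \tag{5}
$$
By (i), (H3) and (2), we have $\|\rho\gamma\,\partial_t\tilde v\|\le(R/r_1)\|(\rho\gamma\tilde v)(T')\|_\Omega$. Thus (3) gives
$$
\|\rho Py\|^2+\|\rho Pz\|^2\le C_0(N^2+D^2), \tag{6}
$$
where $C_0$ depends only on $R$ and $r_1$. Choose $\varepsilon=1/(2C_0)$. Applying (iii) to $y$ and $z$ yields
$$
N^2\le D^2+2\int_Q\chi(y^2+z^2)\le(1+2K)D^2+2\int_Q\chi y^2. \tag{7}
$$
The weight is now fixed, and constants may depend on it.

**Step 2: remove $y$.** We have $P(\chi y)=\chi Py-2\nabla\chi\cdot\nabla y+(P\chi)y$. Hence (1), (ii) and (6) give
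$$
\|P^*(\chi y)\|=\|P(\chi y)\|\le C(N+D).
$$
Since $cy=Pz-dz$, and $\chi y$ vanishes for $x\notin\omega$,
$$
c_0\int_Q\chi y^2\le\langle Pz-dz,\chi y\rangle=\langle z,(P^*-d)(\chi y)\rangle\le CD(N+D). \tag{8}
$$

By (7) and (8), $N^2\le CD(N+D)$, so $N\le CD$. The function $\rho(\cdot,T')$ has a positive minimum on $\overline\Omega$. Therefore (2) and (5) give
$$
r_1\|\gamma\|_\Omega\le\|\gamma\tilde v(T')\|_\Omega\le CD. \tag{9}
$$
This proves Theorem 1. ∎

## 4. Proof of the Lemma

Fix $\xi\in C_c^\infty(\omega)$ with $\xi\ge0$ and $\xi=1$ on an open ball $\omega_0$.

**The spatial weight.** There is $\psi\in C^\infty(\mathbb R^n)$ with $\partial_\nu\psi<0$ on $\partial\Omega$ and $\nabla\psi\ne0$ on $\overline\Omega\setminus\omega_0$, where $\nu$ is the outer normal.

To construct it, mollify a $C^1$ defining function of $\Omega$. This gives the boundary inequality. Subtract $p\cdot x$, where $p$ is a small regular value of the gradient (Sard's theorem). The critical points in $\overline\Omega$ are now interior and nondegenerate, hence finitely many. Since $\Omega$ is connected, we can move them into $\omega_0$ by a diffeomorphism that is the identity outside a compact subset of $\Omega$.

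Fix $k>2\max_{\overline\Omega}|\nabla^2\psi|$. Then fix $\lambda$ with $\lambda|\nabla\psi|^2>k$ on $\overline\Omega\setminus\omega_0$. Put
$$
\phi=e^{\lambda\psi}-1-\max_{\overline\Omega}e^{\lambda\psi},\qquad \kappa=k\lambda e^{\lambda\psi}.
$$
Then $\phi\le-1$ on $\overline\Omega$, and
$$
\Gamma_\pm:=2\nabla^2\phi\pm\kappa I=\lambda e^{\lambda\psi}\big(2\lambda\nabla\psi\otimes\nabla\psi+2\nabla^2\psi\pm kI\big).
$$
By the choice of $k$ and $\lambda$, there are $\alpha,C>0$ such that
$$
\Gamma_+\ge\alpha I,\qquad \Gamma_-(\nabla\phi,\nabla\phi)\ge\alpha-C\xi\qquad\text{on }\overline\Omega. \tag{10}
$$

**Rellich's inequality.** If $f\in H_0^1(\Omega)$ and $\Delta f\in L^2(\Omega)$, then
$$
-2\int_\Omega\Delta f\,\nabla\phi\cdot\nabla f\ \ge\ \int_\Omega\Big(2\nabla^2\phi(\nabla f,\nabla f)-\Delta\phi\,|\nabla f|^2\Big). \tag{11}
$$
For $f\in H^2$ this is integration by parts: the two sides differ by $-\int_{\partial\Omega}\partial_\nu\phi\,|\partial_\nu f|^2\ge0$.

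In general we use the classical method of inner variations. Cut off $\phi$ far from $\overline\Omega$, extend $f$ by zero, and put $f_\sigma(x)=f(x-\sigma\nabla\phi(x))$. Since $-\nabla\phi$ points strictly outward, $f_\sigma\in H^1_0(\Omega)$ for small $\sigma>0$. By convexity,
$$
\|\nabla f\|_\Omega^2-\|\nabla f_\sigma\|_\Omega^2\le2\int_\Omega\Delta f\,(f_\sigma-f).
$$
Change variables in $\|\nabla f_\sigma\|_\Omega^2$, divide by $\sigma$, and let $\sigma\downarrow0$. This gives (11).

**The estimate.** For $s\ge1$ put
$$
\tau(t)=\frac{s}{(\delta^2-(t-T')^2)^2},\qquad\rho=e^{\tau\phi},\qquad w=\rho q .
$$
Property (i) holds. Below, $C$ is independent of $s$. Since $\tau\ge s$ and $|\tau'|\le4s^{-1/2}\tau^{3/2}$,
$$
\tau+\tau^2+\tau|\tau'|+|\tau'|^2\le C\tau^3/s. \tag{12}
$$
Define
$$
Sw=-\Delta w-\tau^2|\nabla\phi|^2w,\qquad
Aw=\partial_tw+2\tau\nabla\phi\cdot\nabla w+\tau(\Delta\phi+\kappa)w .
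$$
Differentiating $q=e^{-\tau\phi}w$ gives
$$
Sw+Aw=\rho Pq+(\tau'\phi+\tau\kappa)w. \tag{13}
$$

We compute the two parts of $\langle Sw,Aw\rangle$ by integration by parts, using (1) and (11) in the first. No terms arise at the ends of $J$, where $\tau^j\rho\to0$ for every $j$. We obtain
$$
\begin{aligned}
\langle-\Delta w,Aw\rangle&\ge\int_Q\Big(\tau\,\Gamma_+(\nabla w,\nabla w)-\tfrac12\tau\,\Delta(\Delta\phi+\kappa)\,w^2\Big),\\
\langle-\tau^2|\nabla\phi|^2w,Aw\rangle&=\int_Q\Big(\tau^3\,\Gamma_-(\nabla\phi,\nabla\phi)+\tau\tau'|\nabla\phi|^2\Big)w^2 .
\end{aligned}
$$
Insert these into $\|Aw\|^2+2\langle Sw,Aw\rangle\le\|Sw+Aw\|^2$, and use (10) and (13). By (12), the lower-order terms are at most $(C/s)\int_Q\tau^3w^2$. So for all large $s$,
$$
\|Aw\|^2+\alpha\int_Q\big(\tau|\nabla w|^2+\tau^3w^2\big)\le2\|\rho Pq\|^2+C\int_Q\xi\tau^3w^2. \tag{14}
$$

Next, $\int_\Omega wAw=\frac12\frac d{dt}\|w\|_\Omega^2+\int_\Omega\tau\kappa w^2$, and $\kappa>0$. Integrating over $(T'-\delta,T')$ gives
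$$
s\|w(T')\|_\Omega^2\le2s\|Aw\|\,\|w\|\le\|Aw\|^2+s^2\|w\|^2 .
$$
Also $\rho\nabla q=\nabla w-\tau w\nabla\phi$. Since $\tau\ge s$, (14) therefore implies
$$
sN(q)^2\le C_1\Big(\|\rho Pq\|^2+\int_Q\xi\tau^3\rho^2q^2\Big),
$$
with $C_1$ independent of $s$.

Fix a large $s\ge C_1/\varepsilon$ and set $\chi=\varepsilon\xi\tau^3\rho^2$. This gives (iii). Each derivative of $\chi$ is bounded by a constant times $\tau^j\rho^2$ for some $j$, and $\tau^j\rho\le\tau^je^{-\tau}$ is bounded. This gives (ii). ∎

The proof of the main theorem is now complete.

## 5. Proof of Theorem 2

Let $B=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, so that $|B|\le2R$. Let $Z$ solve $PZ=BZ$ with zero boundary values and $Z(0)=W_0$. Then $(U,V)-Z$ has zero initial value and source $(\gamma\tilde v,0)$.

By (2), (H3) and the bound on $\tilde v$, we have $|\tilde v(x,t)|\le C\tilde v(x,T')$ for $0<t<T'$. The energy estimate and (9) therefore give
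$$
\|Z(T')\|_\Omega^2\le CD^2\le CE. \tag{15}
$$

Put $m=\|W_0\|_\Omega^2\le M^2$. We may assume $m>0$. We claim that there is $t_*\in[0,T')$ with
$$
Z(t_*)\in H_0^1,\qquad\|Z(t_*)\|_\Omega^2\ge m/4,\qquad\|\nabla Z(t_*)\|_\Omega\le C. \tag{16}
$$
If the initial data are compatible with the boundary data, then $W_0\in H_0^1$ and $t_*=0$ works. The general case is checked at the end.

We use the classical Dirichlet quotient argument [12]. For $t\ge t_*$, as long as $Z\ne0$, put
$$
\Lambda=\frac{\|\nabla Z\|_\Omega^2}{\|Z\|_\Omega^2},\qquad G=-\Delta Z-\Lambda Z.
$$
Then $G$ is orthogonal to $Z$, and
$$
\tfrac12\|Z\|_\Omega^2\,\Lambda'=\int_\Omega G\cdot\partial_tZ=-\|G\|_\Omega^2+\int_\Omega G\cdot BZ\le R^2\|Z\|_\Omega^2 .
$$
Hence $\Lambda\le\Lambda(t_*)+2R^2T\le C/m$, and
$$
(\log\|Z\|_\Omega)'\ge-\Lambda-2R\ge-C/m.
$$
So $Z$ never vanishes, and (15) gives $CE\ge m\,e^{-C/m}$. Since $E<1$ and $m\le M^2$,
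$$
|\log E|\le C+\log(1/m)+C/m\le C'/m,
$$
which is the asserted estimate.

*Proof of (16) without compatibility.* On a $C^1$ domain,
$$
\int_{\{\operatorname{dist}(x,\partial\Omega)<\ell\}}|W_0|^2\le C\ell\,\big\||W_0|^2\big\|_{W^{1,1}}\le C\ell M\sqrt m .
$$
Take $\ell$ to be a small fixed multiple of $\sqrt m$, and put $F=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\ell\}\,W_0\in H_0^1$. Then
$$
\|F\|_\Omega\le\sqrt m,\qquad\|\nabla F\|_\Omega\le C,\qquad\int_\Omega W_0\cdot F\ge 3m/4 .
$$
The energy estimate gives $\sup_t\|Z\|_\Omega^2+\int_0^T\|\nabla Z\|_\Omega^2\,dt\le Cm$. Testing the equation with $F$ therefore yields
$$
\Big|\int_\Omega(Z(t)-W_0)\cdot F\Big|\le C(\sqrt{tm}+tm)\le m/4\qquad(0\le t\le t_1),
$$
where $t_1<T'$ is a small fixed multiple of $m$. Thus $\|Z(t)\|_\Omega^2\ge m/4$ on $[0,t_1]$. By averaging, some $t_*\in(0,t_1)$ has $\|\nabla Z(t_*)\|_\Omega^2\le Cm/t_1\le C$. ∎

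## 6. Remarks

**Remark 1 (the a priori bound in Theorem 2).** Let $\Omega$ be a ball and $t_0>0$. Take $a=d=-1$, $b=\tilde b=c=1$ and $\tilde u=\tilde v=g=h=1$. Let $e_j$ be normalized Dirichlet eigenfunctions with eigenvalues $\mu_j\to\infty$. Then $u=v=1+e^{-\mu_jt}e_j$ is a smooth solution with $\|W_0\|_\Omega^2=2$, while $E\to0$. So the constant cannot be independent of $M$.

**Remark 2 (the system estimate of [5]).** We did not need [5, Theorem 2.3], but the pairing (8) also recovers it quickly. Let $\varphi,\eta$ be the weights of [5, Section 2], and take integrals over $\Omega\times(t_0,T)$. Put
$$
I(q)=\int e^{-2s\eta}\Big(\frac{|\partial_tq|^2+|\Delta q|^2}{s\varphi}+s\lambda^2\varphi|\nabla q|^2+s^3\lambda^4\varphi^3q^2\Big),
$$
and $\chi=\xi s^3\lambda^4\varphi^3e^{-2s\eta}$, where $\xi=1$ near the critical points of the spatial weight. The scalar estimate of [7], which [5] quotes, states that
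$$
I(q)\le C\int e^{-2s\eta}|Pq|^2+C\int\chi q^2
$$
for large $s,\lambda$. By the Leibniz rule,
$$
|(P^*-d)(\chi y)|\le C\,\mathbf 1_\omega\, s^3\lambda^4\varphi^3e^{-2s\eta}\big(|\partial_ty|+|\Delta y|+s\lambda\varphi|\nabla y|+(s\lambda\varphi)^2|y|\big).
$$
Let $O=s^7\lambda^8\int\mathbf 1_\omega\varphi^7e^{-2s\eta}z^2$. The pairing in (8) gives $\int\chi y^2\le C\,O^{1/2}I(y)^{1/2}$. Adding the scalar estimates for $y$ and $z$ and absorbing, we obtain their estimate
$$
I(y)+I(z)\le CO+C\int e^{-2s\eta}|\gamma\,\partial_t\tilde v|^2 .
$$

## References

1. E. M. Ait Ben Hassi, S. E. Chorfi, L. Maniar, *Stable determination of coefficients in semilinear parabolic system with dynamic boundary conditions*, arXiv:2208.01114.
2. L. Baudouin, J.-P. Puel, *Uniqueness and stability in an inverse problem for the Schrödinger equation*, Inverse Problems 18 (2002).
3. A. Benabdallah, M. Cristofol, P. Gaitan, M. Yamamoto, *Inverse problem for a parabolic system with two components by measurements of one component*, Appl. Anal. 88 (2009); arXiv:0809.1542.
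4. A. L. Bukhgeim, M. V. Klibanov, *Global uniqueness of a class of multidimensional inverse problems*, Soviet Math. Dokl. 24 (1981).
5. M. Cristofol, P. Gaitan, H. Ramoul, *Inverse problems for a two by two reaction-diffusion system using a Carleman estimate with one observation*, Inverse Problems 22 (2006); arXiv:math/0603484.
6. M. Cristofol, P. Gaitan, H. Ramoul, M. Yamamoto, *Identification of two coefficients with data of one component for a nonlinear parabolic system*, Appl. Anal. 91 (2012).
7. A. V. Fursikov, O. Yu. Imanuvilov, *Controllability of Evolution Equations*, Lecture Notes Series 34, Seoul National University, 1996.
8. X. Huang, O. Yu. Imanuvilov, M. Yamamoto, *Stability for inverse source problems by Carleman estimates*, arXiv:1912.10484.
9. O. Yu. Imanuvilov, M. Yamamoto, *Lipschitz stability in inverse parabolic problems by the Carleman estimate*, Inverse Problems 14 (1998).
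10. X. Luo, M. Yamamoto, J. Cheng, *Inverse source problems with reduced interior data for a coupled reaction-diffusion system*, arXiv:2603.28350.
11. L. de Teresa, *Insensitizing controls for a semilinear heat equation*, Comm. Partial Differential Equations 25 (2000).
12. C. Bardos, L. Tartar, *Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines*, Arch. Rational Mech. Anal. 50 (1973).
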